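\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\Heis}{Heis}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\id}{id}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hr}{\overline{H}}

\title{Reduced cohomology of polycyclic groups\\
with unitary coefficients in higher degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
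We show that the theorem of Delorme and Shalom on the reduced first cohomology of solvable Lie groups and polycyclic groups extends to no higher degree. For each $n\geq2$ we construct a polycyclic group whose weakly mixing unitary representations can have nonzero reduced cohomology in degree $n$ and in no other degree. For every group $\Z^d\rtimes\Z$ we determine the degrees in which the extension holds. We also construct an irreducible unitary representation of a polycyclic group with infinite dimensional reduced cohomology. On the other hand, we prove vanishing in all degrees for mixing representations of every infinite polycyclic group.
\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{The problem and the results}
Let $G$ be a second countable locally compact group and $\pi$ be a unitary representation of $G$. The reduced cohomology $\Hr^n(G;\pi)$ is the space of continuous $n$-cocycles modulo the closure of the coboundaries. The representation $\pi$ is \emph{weakly mixing} if it has no nonzero finite dimensional subrepresentation. Extending the terminology of Shalom \cite{Sh}, we say that $G$ has \emph{property $H_{FD}(n)$} if $\Hr^n(G;\pi)=0$ for every weakly mixing $\pi$.

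In \cite{De} Delorme proved that connected solvable Lie groups have $H_{FD}(1)$. Shalom \cite{Sh} deduced that polycyclic groups have it too, and used this to study groups quasi-isometric to them. Cornulier and Tessera \cite{CT} extended these results to more general groups and to Banach coefficients, still in degree one.

In higher degrees two classes of groups are well understood. Connected or finitely generated nilpotent groups have $H_{FD}(n)$ for all $n$. See Blanc \cite{Bl}, Shalom \cite{Sh} and Bader--Rosendal--Sauer \cite{BRS}. This vanishing underlies the quasi-isometry invariance of their Betti numbers and real cohomology rings \cite{Sh,Sa,GK}. For a connected semisimple Lie group with finite center, only finitely many irreducible unitary representations have nonzero cohomology, and this cohomology is finite dimensional. See Vogan--Zuckerman \cite{VZ}, and Bader--Glasner--Gorfine--Sauer \cite{BGGS} for reducible representations.

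For solvable groups both of the following questions have a positive answer when $n=1$. To our knowledge they have been open for every $n\geq2$.

\begin{prob}\label{problem}
Let $G$ be a polycyclic group or a connected solvable Lie group.
\begin{enumerate}
\item Does $G$ have property $H_{FD}(n)$?
\item Is $\Hr^n(G;\pi)$ finite dimensional for every irreducible unitary representation $\pi$, and zero for all but finitely many of them?
\end{enumerate}
\end{prob}

We will answer all of this in the negative. The first result solves Problem \ref{problem} (1) completely for the groups $\Z^d\rtimes\Z$.

\begin{thm}\label{cyclic}
Let $A\in\GL(d,\Z)$ have eigenvalues $\mu_1,\ldots,\mu_d$, repeated with multiplicity. Put $\lambda_j=\log|\mu_j|$ and $\Gamma_A=\Z^d\rtimes_A\Z$. Then $\Gamma_A$ fails to have $H_{FD}(n)$ if and only if there are an index $i$ and a set $J\subset\{1,\ldots,d\}\setminus\{i\}$ with $|J|=n-1$ such that
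\begin{equation}\label{sign}
\Big(\sum_{j\in J}\lambda_j\Big)\Big(\lambda_i+\sum_{j\in J}\lambda_j\Big)<0.
\end{equation}
In that case $\Gamma_A$ has a continuum of pairwise inequivalent infinite dimensional irreducible unitary representations with $\Hr^n\neq0$. Moreover the following are equivalent:
\begin{enumerate}
\item $\Gamma_A$ has $H_{FD}(2)$.
\item $\Gamma_A$ has $H_{FD}(n)$ for all $n$.
\item All the nonzero $\lambda_j$ have the same absolute value.
\end{enumerate}
\end{thm}

For example, $\Gamma_A$ fails to have $H_{FD}(2)$ for every hyperbolic $A\in\GL(3,\Z)$. For general polycyclic groups a failure need not be visible in degree two.

\begin{thm}\label{onedegree}
For each $n\geq2$ there is a polycyclic group of Hirsch length $2n$ which has $H_{FD}(m)$ for all $m\neq n$ and does not have $H_{FD}(n)$.
\end{thm}

\begin{thm}\label{infinite}
There are a polycyclic group $\Gamma$ and an irreducible unitary representation $\tau$ of $\Gamma$ such that $\Hr^3(\Gamma;\tau)$ is infinite dimensional.
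\end{thm}

The groups in Theorems \ref{onedegree} and \ref{infinite} are lattices in simply connected solvable Lie groups, and we prove the same statements for these Lie groups.

The last result says that vanishing does hold in all degrees under a slightly stronger mixing assumption. A unitary representation $\tau$ of a discrete group is \emph{mildly mixing} if $\tau(\gamma_j)v\to v$ with $\gamma_j\to\infty$ implies $v=0$. A mixing representation, that is, one whose matrix coefficients vanish at infinity, is mildly mixing.

\begin{thm}\label{mixing}
Let $\Gamma$ be an infinite virtually polycyclic group and $\tau$ be a mildly mixing unitary representation of $\Gamma$. Then $\Hr^n(\Gamma;\tau)=0$ for all $n$.
\end{thm}

For the regular representation this is a case of the theorem of Cheeger and Gromov \cite{CG}. We do not classify all polycyclic groups having $H_{FD}(n)$.

\subsection{How the cohomologies are computed}
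We induce from a polycyclic group to a solvable Lie group $G$ and work with the Chevalley--Eilenberg complex of smooth vectors. A normal vector subgroup $V$ gives a spectral measure on the dual of $V$, and the complex splits into two parts.

The \emph{generic part} lies over the $G$-orbits which stay away from $0$. In Section \ref{generic} we remove it with an explicit operator $\delta$ of degree $-1$. This is a variant of Wigner's lemma. Maruhashi and Tsutaya \cite{MT} remove a generic part in the same manner, by a single operator, in their computation of the cohomology of a weak stable foliation.

The other part lies over the orbits which accumulate at $0$. In Section \ref{orbit} we compute its cohomology by solving an ordinary differential equation along an orbit. The cocycles which survive are differentials of flow invariant forms, cut off at one end of the orbit. Forms of this kind, and the threshold given by the signs of sums of exponents, come from the work of Pansu \cite{Pa} on $L^p$-cohomology. Our forms naturally have coefficients twisted by a nonunitary character. The point is that the remaining directions of the group supply this twist, so that the coefficients of the whole group are unitary.

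\subsection{An application}
In Section \ref{actions} we consider probability measure preserving actions $\Gamma\curvearrowright X$ of infinite polycyclic groups. For a mixing action, $\Hr^*(\Gamma;L^2(X))$ is the cohomology of $\Gamma$ with constant coefficients. For a weakly mixing action it can be infinite dimensional, even if $X$ is a closed $3$-manifold and the action is real analytic.

\subsection{Notations and conventions}
\begin{itemize}
\item Hilbert spaces are complex and separable. This loses nothing, since a continuous cocycle takes values in a separable subrepresentation.
\item $\varepsilon(\cdot)$ and $\iota(\cdot)$ denote exterior and interior multiplication.
\item For numbers or linear forms $\lambda_j$ and a set $J$ of indices, $\lambda_J=\sum_{j\in J}\lambda_j$.
\item For a real linear form $s$ on a Lie algebra $\mf{g}$ vanishing on $[\mf{g},\mf{g}]$, $\C_s$ is the one dimensional module on which $X$ acts by $-s(X)$.
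\item $\Aff$ is the group of orientation preserving affine maps of $\R$.
\end{itemize}

\section{Reduced cohomology and Lie algebra cohomology}
In this section we collect the standard facts which reduce our theorems to computations with Lie algebras.

\subsection{Harmonic elements}
Let $G$ be a simply connected solvable Lie group with Lie algebra $\mf{g}$. Let $\pi$ be a unitary representation on $\mc{H}$ and $\mc{H}^\infty$ be the Fr\'echet space of smooth vectors. Take a basis $X_j$ of $\mf{g}$ with dual basis $\theta_j$. We write $C^*(\mf{g};\pi\otimes\C_s)$ for the space $\bigwedge^*\mf{g}^*\otimes\mc{H}^\infty$ with the differential
\begin{equation*}
d=d_{\mf{g}}+\sum_j\varepsilon(\theta_j)\pi(X_j)-\varepsilon(s),
\end{equation*}
where $d_{\mf{g}}$ is the differential for trivial coefficients. The quotient of $\ker d$ by the closure of the image of $d$ is denoted by $\Hr^*(\mf{g};\pi\otimes\C_s)$. The regularization theorem of Blanc and the van Est theorem give
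\begin{equation}\label{vanest}
\Hr^*(G;\pi)\simeq\Hr^*(\mf{g};\pi).
\end{equation}
See \cite{Bl} and Chapter III of \cite{Gu}, and also \cite{Ky} for the topologies.

Declare the basis $X_j$ orthonormal and let $d^*$ be the formal adjoint of $d$. A cochain $c$ is \emph{harmonic} if $dc=0$ and $d^*c=0$.

\begin{lem}\label{hodge}
Each class in $\Hr^*(\mf{g};\pi\otimes\C_s)$ has exactly one harmonic representative.
\end{lem}

\begin{proof}
Write $C^*$ for the complex, and put $\Delta=dd^*+d^*d$ and $\Delta_0=-\sum_j\pi(X_j)^2$. We use the theory of Nelson \cite{Ne}. The operator $\Delta_0$ is essentially self-adjoint on $\mc{H}^\infty$, the space $\mc{H}^\infty$ is the intersection of the domains of the powers of its closure, and elements of order $l$ in the enveloping algebra are bounded relative to $(1+\Delta_0)^{l/2}$.

The operator $\Delta^k-\Delta_0^k$ is symmetric and has order at most $2k-1$. By the Kato--Rellich theorem, $\Delta^k$ is essentially self-adjoint on $C^*$ and its graph norm is equivalent to that of $\Delta_0^k$. Hence $C^*$ is the intersection of the domains of the powers of the closure of $\Delta$, with the corresponding topology.

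In particular the orthogonal projection $p$ onto the kernel of this closure takes values in the harmonic elements. For $\epsilon>0$ the operator $\epsilon+\Delta$ is a bijection of $C^*$ commuting with $d$. If $dc=0$, the spectral theorem gives
\begin{equation*}
c-pc=\lim_{\epsilon\to0}\Delta(\epsilon+\Delta)^{-1}c=\lim_{\epsilon\to0}dd^*(\epsilon+\Delta)^{-1}c
\end{equation*}
in $C^*$. This proves existence. Uniqueness holds because harmonic elements are orthogonal to coboundaries.
\end{proof}

\begin{cor}\label{formal}
\begin{enumerate}
\item If $\pi$ is a Hilbert direct sum or a direct integral of representations almost all of which have $\Hr^n=0$, then $\pi$ has $\Hr^n=0$. This holds for any fixed twist $\C_s$.
\item For an outer tensor product of twisted representations of $G_1$ and $G_2$, the reduced cohomology is the graded Hilbert tensor product of those of the factors.
\end{enumerate}
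\end{cor}

\begin{proof}
Almost all components of a smooth vector in a direct integral are smooth, and $\mf{g}$ acts componentwise \cite{Go}. So almost all components of a harmonic element are harmonic, which gives (1). For (2) use a basis adapted to the product. Then $\Delta=\Delta_1\otimes\id+\id\otimes\Delta_2$, and both terms are nonnegative.
\end{proof}

\subsection{Passing to lattices}
Let $\Gamma$ be a cocompact lattice in a second countable locally compact group $G$. This includes subgroups of finite index in countable groups. For a unitary representation $\tau$ of $\Gamma$ we have the Shapiro isomorphism \cite{Bl,Gu}
\begin{equation}\label{shapiro}
\Hr^*(\Gamma;\tau)\simeq\Hr^*(G;\Ind_\Gamma^G\tau).
\end{equation}
A unitary representation $\pi$ of $G$ is a direct summand of $\pi\otimes L^2(G/\Gamma)=\Ind_\Gamma^G(\pi|_\Gamma)$. Hence there is an injection
\begin{equation}\label{restriction}
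\Hr^*(G;\pi)\hookrightarrow\Hr^*(\Gamma;\pi|_\Gamma).
\end{equation}

\begin{lem}\label{lattice}
Induction from $\Gamma$ to $G$ and restriction from $G$ to $\Gamma$ preserve weak mixing. Hence $\Gamma$ has $H_{FD}(n)$ if and only if $G$ does.
\end{lem}

\begin{proof}
A nonzero finite dimensional subrepresentation $F$ of $\Ind_\Gamma^G\tau$ consists of continuous functions, since it is spanned by convolutions with elements of $C_c(G)$. Evaluation at the identity is then a nonzero $\Gamma$-equivariant map from $F$ to $\tau$.

If $p$ is a nonzero orthogonal projection of finite rank commuting with $\pi(\Gamma)$, then $\int_{G/\Gamma}\pi(g)p\pi(g)^{-1}dg$ is a nonzero positive compact operator commuting with $\pi(G)$. An eigenspace for a positive eigenvalue is a finite dimensional subrepresentation.

The last assertion now follows from \eqref{shapiro} and \eqref{restriction}.
\end{proof}

\section{Vanishing of the generic part}\label{generic}
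In this section we show that only orbits accumulating at $0$ can contribute to the reduced cohomology, and we prove Theorem \ref{mixing}.

\subsection{A construction of a contracting operator}
Let $G$ be a simply connected solvable Lie group and $V$ be a closed normal vector subgroup with Lie algebra $\mf{v}$. A unitary representation $\pi$ of $G$ has a spectral measure $P$ on $\mf{v}^*$, defined by
\begin{equation*}
\pi(\exp X)=\int e^{i\xi(X)}dP(\xi)\qquad(X\in\mf{v}).
\end{equation*}
For a $G$-invariant Borel set $B$, the projection $P(B)$ commutes with $\pi(G)$. Fix an orthonormal basis $X_1,\ldots,X_d$ of $\mf{v}$ and put
\begin{equation*}
m(\xi)=\inf_{g\in G}|g\xi|,\qquad\mc{N}=\{\xi\in\mf{v}^*\mid m(\xi)=0\}.
\end{equation*}
The function $m$ is invariant and upper semicontinuous.

\begin{prop}\label{null}
If $P(\mc{N})=0$, then $\Hr^*(\mf{g};\pi)=0$.
\end{prop}

\begin{proof}
Decompose $\pi$ along the sets $\{2^k\leq m<2^{k+1}\}$ for $k\in\Z$. By Corollary \ref{formal} we may assume that $P$ is supported in $\{|\xi|\geq\epsilon\}$ for some $\epsilon>0$. Then
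\begin{equation*}
R_j=\int\frac{-i\xi(X_j)}{|\xi|^2}dP(\xi)
\end{equation*}
is bounded. The integrand is smooth and homogeneous of degree $-1$ on $\mf{v}^*\setminus\{0\}$, and $G$ acts linearly on $\mf{v}^*$. So $g\mapsto\pi(g)R_j\pi(g)^{-1}$ is smooth in the operator norm, and therefore $R_j$ preserves $\mc{H}^\infty$.

Define an operator on $\bigwedge^*\mf{v}^*\otimes\mc{H}^\infty$ by
\begin{equation*}
\delta=\sum_j\iota(X_j)R_j.
\end{equation*}
The differential of this complex is $d_V=\sum_j\varepsilon(\theta_j)\pi(X_j)$. Since $R_j$ commutes with $\pi(\mf{v})$, we get
\begin{equation*}
d_V\delta+\delta d_V=\sum_j\pi(X_j)R_j=\id.
\end{equation*}
Thus $H^*(\mf{v};\mc{H}^\infty)=0$. The Hochschild--Serre spectral sequence \cite{HS} of the ideal $\mf{v}$ gives $H^*(\mf{g};\mc{H}^\infty)=0$.
\end{proof}

\subsection{Application to mildly mixing representations}
\begin{proof}[Proof of Theorem \ref{mixing}]
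By \eqref{restriction} we may replace $\Gamma$ by a subgroup of finite index. We use the following facts from Chapters II--IV of \cite{Ra}. After such a replacement, $\Gamma$ is a cocompact lattice in a simply connected solvable Lie group $G$. It meets the nilradical $N$ of $G$ in a lattice of $N$, and it meets the center $V$ of $N$ in a lattice $\Gamma_V$ of $V$. Since $\Gamma$ is infinite, $V$ is a nonzero vector group. We identify it with $\mf{v}$.

The group $G$ acts on $\mf{v}$ through the abelian group $G/N$. The determinant of this action is a positive character which is trivial on $\Gamma$, so it is trivial. For each weight $\omega$ of $G$ on $\mf{v}\otimes\C$, let $d_\omega$ be the dimension of the generalized weight space and $X_\omega$ be an eigenvector. The polynomial
\begin{equation*}
\Omega(\xi)=\prod_\omega\xi(X_\omega)^{d_\omega}
\end{equation*}
is $G$-invariant and vanishes at $0$. Hence it vanishes on $\mc{N}$, and $\mc{N}$ is contained in finitely many hyperplanes $X^\perp$ with $0\neq X\in\mf{v}$.

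Let $\pi=\Ind_\Gamma^G\tau$. By \eqref{vanest}, \eqref{shapiro} and Proposition \ref{null}, it is enough to show that $P(X^\perp)=0$ for each nonzero $X\in\mf{v}$. Suppose otherwise. Then some nonzero vector $f$ of $\pi$ is fixed by $\exp\R X$. Realize $f$ as a function on $G$ with $f(g\gamma)=\tau(\gamma)^{-1}f(g)$.

By Fubini's theorem there is $g\in G$ such that $F(v)=f(gv)$ is a nonzero locally square integrable function on $V$ which is invariant under translation by $\R X'$, where $X'=\Ad(g)^{-1}X$. It satisfies $F(v+\gamma)=\tau(\gamma)^{-1}F(v)$ for $\gamma\in\Gamma_V$. Convolution on $V$ preserves both properties. So we may assume that $F$ is continuous and $F(v_0)\neq0$ for some $v_0$.

By recurrence in the torus $V/\Gamma_V$, there are $t_j\to\infty$ and $\gamma_j\in\Gamma_V$ with $\gamma_j-t_jX'\to0$. Then $\gamma_j\to\infty$ and
\begin{equation*}
\tau(\gamma_j)^{-1}F(v_0)=F(v_0+\gamma_j-t_jX')\longrightarrow F(v_0).
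\end{equation*}
This contradicts mild mixing.
\end{proof}

\section{Computation of the cohomology over a contracting orbit}\label{orbit}
In this section we compute the reduced cohomology of $\R^d\rtimes\R$ with coefficients in the representation attached to an orbit which tends to $0$.

\subsection{A formula for the differential}\label{formula}
Let $G=H\rtimes\R$, so that $\mf{g}=\mf{h}\oplus\R T$ with $[T,X]=DX$ for a derivation $D$ of $\mf{h}$. Let $\theta\in\mf{g}^*$ satisfy $\theta(T)=1$ and $\theta(\mf{h})=0$. For $s\in\R$ we abbreviate $\C_{s\theta}$ to $\C_s$.

For a unitary representation $\sigma$ of $H$ on $\mc{K}$, we realize $\pi=\Ind_H^G\sigma$ on $L^2(\R;\mc{K})$ with
\begin{equation*}
\pi(T)=\partial_t,\qquad(\pi(X)f)(t)=\sigma(e^{tD}X)f(t)\quad(X\in\mf{h}).
\end{equation*}
Let $L_0$ be the derivation of $\bigwedge^*\mf{h}^*$ given by $L_0\eta=\eta\circ D$ on $\mf{h}^*$, and put $L=L_0+s$. Let $d_\sigma$ be the differential of $C^*(\mf{h};\sigma)$ and put $d_t=e^{tL}d_\sigma e^{-tL}$. Then $d_t$ is the differential for the representation $\sigma\circ e^{tD}$, and it commutes with $\partial_t-L$.

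An element of $C^*(\mf{g};\pi\otimes\C_s)$ has the form $a+\theta\wedge b$, where $a$ and $b$ are functions of $t$ with values in $\bigwedge^*\mf{h}^*\otimes\mc{K}$. Since $d_{\mf{g}}\eta=d_{\mf{h}}\eta-\theta\wedge L_0\eta$ for $\eta\in\bigwedge^*\mf{h}^*$, we have
\begin{equation}\label{diff}
d(a+\theta\wedge b)=d_ta+\theta\wedge\big((\partial_t-L)a-d_tb\big).
\end{equation}
We also apply this formula to smooth functions which are not square integrable.

Fix a smooth function $\chi$ on $\R$ which equals $1$ for $t\leq0$ and $0$ for $t\geq1$. For $v\in C^*(\mf{h};\sigma)$ put
\begin{equation}\label{cv}
c_v=d(\chi e^{tL}v)=\chi e^{tL}d_\sigma v+\theta\wedge\chi'e^{tL}v.
\end{equation}
We have $dc_v=0$. The interesting case is the one where $e^{tL}v$ grows and $e^{tL}d_\sigma v$ decays as $t\to-\infty$.

\subsection{An ordinary differential equation}\label{ode}
Assume from now on that $H=V=\R^d$. Write $G_D$ for $G$ and $\pi_\xi=\Ind_V^{G_D}e^{i\xi}$ for $\xi\in\mf{v}^*$. Let $\lambda_1,\ldots,\lambda_d$ be the real parts of the eigenvalues of $D$. Decompose $\mf{v}^*=\bigoplus_\lambda E_\lambda$ according to the real parts of the eigenvalues of $L_0$, and put
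\begin{equation*}
E^+=\bigoplus_{\lambda>0}E_\lambda,\qquad E^-=\bigoplus_{\lambda<0}E_\lambda.
\end{equation*}

Fix $\xi\in E^+\setminus\{0\}$ and put $\xi_t=e^{tL_0}\xi$, so that $d_t=i\varepsilon(\xi_t)$. The vector $\xi_t$ decays exponentially as $t\to-\infty$. Up to constants, $1+|\xi_t|$ lies between two positive powers of $1+e^t$. Hence the space of smooth vectors of $\pi_\xi$ is
\begin{equation*}
\mc{S}=\left\{f\in C^\infty(\R)\ \middle|\ (1+e^t)^kf^{(l)}\in L^2(\R)\text{ for all }k,l\geq0\right\}
\end{equation*}
with the evident topology. An element of $\mc{S}$ and its derivatives are bounded, and they decay faster than every exponential as $t\to+\infty$. The subspace $C_c^\infty(\R)$ is dense.

Put $\Lambda=\bigwedge^*\mf{v}^*\otimes\C$. Decompose
\begin{equation*}
\Lambda=\Lambda_-\oplus\Lambda_0\oplus\Lambda_+
\end{equation*}
according to the signs of the real parts of the eigenvalues of $L$, and denote components by the same subscripts. We have
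\begin{equation}\label{raise}
\xi\wedge(\Lambda_0\oplus\Lambda_+)\subset\Lambda_+.
\end{equation}
Note that $e^{tL}v$ is square integrable on $(-\infty,0]$ if and only if $v\in\Lambda_+$.

For $b\in\Lambda\otimes\mc{S}$ define
\begin{equation*}
(Qb)(t)=-\int_t^\infty e^{(t-u)L}b(u)du,\qquad\Phi(b)=-\int_{-\infty}^\infty e^{-uL}b_-(u)du.
\end{equation*}
The map $\Phi\colon\Lambda\otimes\mc{S}\to\Lambda_-$ is continuous. The function $Qb$ is the only solution of $(\partial_t-L)y=b$ which decays faster than every exponential as $t\to+\infty$.

\begin{lem}\label{solve}
\begin{enumerate}
\item $Qb_+$ and $Qb_--\chi e^{tL}\Phi(b)$ belong to $\Lambda\otimes\mc{S}$.
\item $b_0\mapsto d_tQb_0$ is a continuous map from $\Lambda_0\otimes\mc{S}$ to $\Lambda\otimes\mc{S}$.
\item $(\partial_t-L)(\Lambda_0\otimes\mc{S})$ is dense in $\Lambda_0\otimes\mc{S}$.
\end{enumerate}
\end{lem}

\begin{proof}
On $[0,\infty)$ each function $e^{kt}|Qb|$ is bounded by a continuous seminorm of $b$. The derivatives of $Qb$ are controlled by the differential equation. So for (1) and (2) it remains to estimate the functions themselves on $(-\infty,0]$.

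The function $Qb_+$ is the convolution of $b_+$ with an integrable kernel. The same is true, with $b_-$ in place of $b_+$, of
\begin{equation*}
(Qb_-)(t)-e^{tL}\Phi(b)=\int_{-\infty}^te^{(t-u)L}b_-(u)du.
\end{equation*}
This proves (1). On $\Lambda_0$ the operator $e^{tL}$ grows at most polynomially. Thus $|Qb_0(t)|$ is bounded by a fixed power of $1+|t|$ times a continuous seminorm of $b_0$. Since $\xi_t$ decays exponentially as $t\to-\infty$, we get (2).

For (3), let $w$ be a continuous linear form on $\Lambda_0\otimes\mc{S}$ which vanishes on the image of $\partial_t-L$. As a distribution, $w$ solves the transposed equation. So there is $w_0\in\Lambda_0^*$ such that $w(f)=\int w_0(e^{-tL}f(t))dt$ for all $f\in\Lambda_0\otimes C_c^\infty(\R)$. Hence $r\mapsto w(f(\cdot+r))$ is an exponential polynomial with purely imaginary exponents.

As $r\to+\infty$, the translates $f(\cdot+r)$ stay bounded in each of the Hilbert norms defining $\mc{S}$, and their supports go to $-\infty$. They therefore tend weakly to $0$. The exponential polynomial then tends to $0$, so it is identically zero. Thus $w=0$, and (3) follows from the Hahn--Banach theorem.
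\end{proof}

\subsection{Computation of $\Hr^*(\mf{g};\pi_\xi\otimes\C_s)$}
Define two graded subspaces of $\Lambda_-$ by
\begin{equation*}
Z=\{v\in\Lambda_-\mid\xi\wedge v\in\Lambda_+\},\qquad B=\{(\xi\wedge y)_-\mid y\in\Lambda\}.
\end{equation*}

\begin{prop}\label{ZB}
We have $B\subset Z$, and $v\mapsto[c_v]$ induces an isomorphism
\begin{equation*}
Z^{n-1}/B^{n-1}\simeq\Hr^n(\mf{g};\pi_\xi\otimes\C_s).
\end{equation*}
\end{prop}

\begin{proof}
For $v\in Z$, formula \eqref{cv} shows that $c_v$ has coefficients in $\mc{S}$. So it is a cocycle.

Let $c=a+\theta\wedge b$ be any cocycle and put $v=\Phi(b)$. We claim that
\begin{equation}\label{claim}
v\in Z\quad\text{and}\quad[c]=[c_v].
\end{equation}
By \eqref{diff} we have $(\partial_t-L)a=d_tb=(\partial_t-L)d_tQb$. Both $a$ and $d_tQb$ decay faster than every exponential at $+\infty$, so they are equal. This means that $c=d(Qb)$. By Lemma \ref{solve} (1), there is $y\in\Lambda\otimes\mc{S}$ with $Qb=\chi e^{tL}v+Qb_0+y$. Hence
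\begin{equation*}
c=c_v+d(Qb_0)+dy.
\end{equation*}
By Lemma \ref{solve} (2), $d(Qb_0)=d_tQb_0+\theta\wedge b_0$ is a cochain which depends continuously on $b_0$. It is a coboundary when $b_0=(\partial_t-L)f$ with $f\in\Lambda_0\otimes\mc{S}$, because then $Qb_0=f$. By Lemma \ref{solve} (3) it is always a limit of coboundaries. In particular $c_v$ has coefficients in $\mc{S}$. So $e^{tL}(\xi\wedge v)$ is square integrable on $(-\infty,0]$, that is, $\xi\wedge v\in\Lambda_+$. This proves \eqref{claim}, and hence the surjectivity of $v\mapsto[c_v]$.

For $y\in\Lambda$ consider the coboundary
\begin{equation*}
d(\theta\wedge i\chi'e^{tL}y)=\theta\wedge\chi'e^{tL}(\xi\wedge y).
\end{equation*}
Since $\int\chi'dt=-1$, the value of $\Phi$ on its $\theta$-component is $(\xi\wedge y)_-$. By \eqref{claim}, $B$ is contained in $Z$ and in the kernel of $v\mapsto[c_v]$.

Conversely, for $a,b\in\Lambda\otimes\mc{S}$, integration by parts and \eqref{raise} give
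\begin{equation*}
\Phi\big((\partial_t-L)a-d_tb\big)=-i\,(\xi\wedge\Phi(b))_-\in B.
\end{equation*}
By continuity, $\Phi$ sends the $\theta$-component of any limit of coboundaries into $B$. It sends the $\theta$-component of $c_v$ to $v$. So $[c_v]=0$ implies $v\in B$.
\end{proof}

\begin{thm}\label{dimension}
Let $\xi$ be a nonzero element of $E^+$ or of $E^-$. Among the numbers $\lambda$ for which $\xi$ has a nonzero component in $E_\lambda$, let $\lambda_i$ be the one closest to $0$. Then the dimension of $\Hr^n(\mf{g};\pi_\xi\otimes\C_s)$ is the number of sets $J\subset\{1,\ldots,d\}\setminus\{i\}$ such that
\begin{equation*}
|J|=n-1\quad\text{and}\quad(s+\lambda_J)(s+\lambda_J+\lambda_i)<0.
\end{equation*}
\end{thm}

\begin{proof}
Replacing $T$ by $-T$ changes the signs of $s$ and of all the $\lambda_j$. So we may assume $\xi\in E^+$. Choose a basis $\eta_j\in E_{\lambda_j}$ of $\mf{v}^*$ in which $\eta_i$ is the component of $\xi$ in $E_{\lambda_i}$. Then replace $\eta_i$ by $\xi$. This only adds terms with larger exponents. Hence, in the new basis, $\Lambda_+$ is still spanned by the monomials $\eta_J$ with $s+\lambda_J>0$, and $\Lambda_0\oplus\Lambda_+$ by those with $s+\lambda_J\geq0$.

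Identify $\Lambda_-$ with $\Lambda/(\Lambda_0\oplus\Lambda_+)$. A basis of this space is given by the classes of the $\eta_J$ with $s+\lambda_J<0$. By \eqref{raise}, the condition $\xi\wedge v\in\Lambda_+$ depends only on the class of $v$. The subspace $B$ is spanned by the basis elements with $i\in J$. The subspace $Z$ is spanned by these together with the basis elements with $i\notin J$ and $s+\lambda_J+\lambda_i>0$. Now apply Proposition \ref{ZB}.
\end{proof}

Take $d=1$ and $D=1$. Then $G_D=\Aff$, and the $\pi_\xi$ with $\xi\neq0$ give its two infinite dimensional irreducible unitary representations $\pi_+$ and $\pi_-$.

\begin{cor}\label{affine}
The reduced cohomology of $\pi_\pm\otimes\C_s$ is one dimensional and concentrated in degree $1$ if $-1<s<0$. It is zero for all other $s\in\R$.
\end{cor}

\section{Computation results for $\Z^d\rtimes\Z$}
In this section we combine Proposition \ref{null} and Theorem \ref{dimension} to prove Theorem \ref{cyclic}.

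\begin{prop}\label{lie}
The group $G_D$ fails to have $H_{FD}(n)$ if and only if \eqref{sign} holds for some $i$ and some $J$ with $i\notin J$ and $|J|=n-1$.
\end{prop}

\begin{proof}
If \eqref{sign} holds, then $\lambda_i\neq0$. For $0\neq\xi\in E_{\lambda_i}$, Theorem \ref{dimension} gives $\Hr^n(\mf{g};\pi_\xi)\neq0$. The representation $\pi_\xi$ is weakly mixing because $\exp\R T$ acts by translations on $L^2(\R)$.

Conversely, suppose that there are no such $i$ and $J$. We first check that $\mc{N}=E^+\cup E^-$. The inclusion $\supset$ is clear. Suppose that $\xi\neq0$ and $e^{t_kL_0}\xi\to0$. Along a subsequence $t_k$ tends to $-\infty$ or to $+\infty$, say to $-\infty$. A nonzero component of $\xi$ in $E^-$ would grow. A nonzero component in $E_0$ would stay away from $0$, since on $E_0$ the flow is the product of a bounded group and a unipotent one. So $\xi\in E^+$.

Let $\pi$ be weakly mixing. Decompose it along the invariant sets
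\begin{equation*}
\mf{v}^*\setminus\mc{N},\qquad E^+\setminus\{0\},\qquad E^-\setminus\{0\},\qquad\{0\}.
\end{equation*}
The first summand has no reduced cohomology by Proposition \ref{null}. On $E^\pm\setminus\{0\}$ the flow is free and proper. By Mackey's imprimitivity theorem the second and third summands are direct integrals of representations $\pi_\xi$. They have $\Hr^n=0$ by Theorem \ref{dimension} and Corollary \ref{formal}.

On the last summand $V$ acts trivially. A harmonic element $a+\theta\wedge b$ satisfies $\pi(T)a=L_0a$ and $\pi(T)b=-L_0^*b$. So its coefficients span a finite dimensional space which is invariant under $\pi(T)$. An eigenvector of $\pi(T)$ would span a subrepresentation, so this space is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cyclic}]
The square of an invertible real matrix has a real logarithm. Write $A^2=e^D$. The subgroup $\Gamma'=\Z^d\rtimes2\Z$ of index two in $\Gamma_A$ is a cocompact lattice in $G_D$. The real parts of the eigenvalues of $D$ are $2\log|\mu_j|$, and \eqref{sign} is invariant under scaling. So the first assertion follows from Lemma \ref{lattice} and Proposition \ref{lie}.

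Suppose that \eqref{sign} holds. Let $\xi\neq0$ belong to the subspace $E_\lambda$ corresponding to the index $i$, and put $\tau_\xi=\Ind_{\Z^d}^{\Gamma_A}e^{i\xi}$. The characters $e^{i\xi\circ A^k}$ of $\Z^d$ tend to the trivial character in one direction of $k$, and they are nontrivial once $\xi\circ A^k$ is small. So this orbit of characters is infinite. By Mackey's criterion $\tau_\xi$ is irreducible. Its equivalence class determines the orbit, and hence determines $\xi$ up to countably many choices.

Applying \eqref{shapiro} to $\Gamma'\subset\Gamma_A$ and to $\Gamma'\subset G_D$, we get
\begin{equation*}
\Hr^n(\Gamma_A;\tau_\xi)\simeq\Hr^n\big(G_D;\Ind_{\Z^d}^{G_D}e^{i\xi}\big).
\end{equation*}
The right hand side is nonzero, because the representation contains $\pi_\xi$.

It remains to prove the equivalence. Clearly (2) implies (1). If (3) holds with common absolute value $c$, then $\lambda_J$ and $\lambda_J+\lambda_i$ are equal or consecutive multiples of $c$. So \eqref{sign} never holds, which gives (2). Suppose that (3) fails. Since $\sum_j\lambda_j=0$, both signs occur. Hence there are $\lambda_i$ and $\lambda_j$ of opposite signs with $|\lambda_j|<|\lambda_i|$. Then \eqref{sign} holds with $J=\{j\}$, and (1) fails.
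\end{proof}

\section{A group for which vanishing fails in exactly one degree}
In this section we prove Theorem \ref{onedegree}.

\subsection{A construction of the group}
Let $n\geq2$ and $d=n+1$. Take a totally real number field of degree $d$, and embed its ring of integers $\mc{O}$ as a lattice in $V=\R^d$. Put $\mathbf{1}=(1,\ldots,1)$. By Dirichlet's unit theorem, the logarithms of the totally positive units form a lattice in $\mathbf{1}^\perp$.

The hyperplanes of $\mathbf{1}^\perp$ which are spanned by vectors of this lattice are dense among all hyperplanes. So we can choose one of them, $\mf{a}$, whose normal vector $w\in\mathbf{1}^\perp$ has pairwise distinct coordinates. Let $\alpha_j$ be the $j$-th coordinate function on $\mf{a}$. Define $G=V\rtimes\mf{a}$ by
\begin{equation*}
[H,X_j]=\alpha_j(H)X_j\qquad(H\in\mf{a}),
\end{equation*}
where $X_1,\ldots,X_d$ is the standard basis. If $U$ is the group of totally positive units whose logarithms lie in $\mf{a}$, then $\Gamma=\mc{O}\rtimes U$ is a cocompact lattice in $G$. It is polycyclic of Hirsch length $d+(d-2)=2n$.

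We have $\sum_jx_j\alpha_j=0$ if and only if $x\in\R\mathbf{1}+\R w$. Hence
\begin{equation}\label{relation}
\sum_jx_j\alpha_j=0\quad\Longrightarrow\quad\text{the $x_j$ are all equal or pairwise distinct}.
\end{equation}

\subsection{Computation of the cohomology}
\begin{proof}[Proof of Theorem \ref{onedegree}]
By Lemma \ref{lattice} it suffices to treat $G$. Let $\pi$ be weakly mixing. For $S\subset\{1,\ldots,d\}$, the set
\begin{equation*}
O_S=\{\xi\in\mf{v}^*\mid\xi(X_j)\neq0\text{ exactly when }j\in S\}
\end{equation*}
is invariant. So we may assume that the spectral measure is carried by one $O_S$. Then $\pi(X_j)$ is injective for $j\in S$ and zero for $j\notin S$. Thus $\pi$ is a representation of the quotient $G_S$ of $G$ by the span of the $X_j$ with $j\notin S$.

Let $\theta_j$ be dual to $X_j$ and $\theta_J=\bigwedge_{j\in J}\theta_j$. Since $d_{\mf{g}}\theta_J=-\alpha_J\wedge\theta_J$, we have a decomposition of cochain complexes
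\begin{equation}\label{split}
C^*(\mf{g};\pi)=\bigoplus_{J\cap S=\varnothing}C^{*-|J|}(\mf{g}_S;\pi\otimes\C_{\alpha_J})\wedge\theta_J.
\end{equation}
It is orthogonal if we use the $X_j$ and a basis of $\mf{a}$ as an orthonormal basis.

\medskip\noindent\emph{The case $|S|\geq d-1$.}
Suppose first that $\sum_{j\in S}x_j\alpha_j=0$ for some $x_j\geq0$ which are not all zero. Then $\prod_{j\in S}|\xi(X_j)|^{x_j}$ is continuous, invariant, zero at $0$ and positive on $O_S$. So $O_S\cap\mc{N}=\varnothing$, and $\Hr^*(\mf{g};\pi)=0$ by Proposition \ref{null}. This covers $|S|=d$.

Otherwise the complement of $S$ is a single index $k$. By separation of convex sets there is $H\in\mf{a}$ with $\alpha_j(H)>0$ for all $j\in S$. We use a vector field argument in the manner of Donnelly--Xavier \cite{DX}. Cartan's formula reads
\begin{equation*}
d\iota(H)+\iota(H)d=\pi(H)-L_H,
\end{equation*}
where $L_H$ is multiplication by $\alpha_I(H)$ on $\bigwedge^*\mf{a}^*\wedge\theta_I$. On the summand $J=\varnothing$ of \eqref{split}, $L_H$ is nonnegative and vanishes only for $I=\varnothing$. Since $\sum_j\alpha_j=0$, on the summand $J=\{k\}$ it is nonpositive and vanishes only for $I=\{1,\ldots,d\}$.

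Let $c$ be a harmonic element of one of these two summands. Cartan's formula gives $\langle(\pi(H)-L_H)c,c\rangle=0$. The real part of this equation is $\langle L_Hc,c\rangle=0$, so $L_Hc=0$. In the first summand $c$ therefore contains no $\theta_j$, and $dc=0$ implies $\pi(X_j)c=0$ for all $j$. In the second summand every term of $c$ contains all the $\theta_j$, and $d^*c=0$ implies the same. Since $S\neq\varnothing$, we get $c=0$.

\medskip\noindent\emph{The case $|S|\leq d-2$.}
By \eqref{relation} the $\alpha_j$ with $j\in S$ are linearly independent. Choose $H_j\in\mf{a}$ for $j\in S$ dual to them, and put $\mf{a}_S=\bigcap_{j\in S}\ker\alpha_j$. Then $G_S=\Aff^S\times\mf{a}_S$. The representation $\pi$ is a direct integral of representations
\begin{equation}\label{tensor}
\bigotimes_{j\in S}\pi_{\epsilon_j}\otimes e^{i\nu},\qquad\epsilon_j=\pm,\quad\nu\in\mf{a}_S^*.
\end{equation}
An abelian Lie algebra has no cohomology with coefficients in a nontrivial character. By Corollaries \ref{formal} and \ref{affine}, the twist of \eqref{tensor} by $\C_{\alpha_J}$ has nonzero reduced cohomology if and only if
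\begin{equation*}
\nu=0,\qquad\alpha_J|_{\mf{a}_S}=0,\qquad-1<\alpha_J(H_j)<0\quad(j\in S).
\end{equation*}
The last two conditions say that
\begin{equation}\label{box}
\alpha_J+\sum_{j\in S}x_j\alpha_j=0\quad\text{for some }0<x_j<1.
\end{equation}

If $S=\varnothing$, weak mixing gives $\nu\neq0$ almost everywhere, and the reduced cohomology of $\pi$ vanishes.

Let $S\neq\varnothing$ and suppose that \eqref{box} holds. Put $x_j=1$ for $j\in J$ and $x_j=0$ for $j\notin S\cup J$. The vector $x$ is not constant, so its coordinates are pairwise distinct by \eqref{relation}. At least two of them belong to $\{0,1\}$. It follows that $|S|=d-2$, $|J|=1$ and $\mf{a}_S=0$. The reduced cohomology of this summand of \eqref{split} is then concentrated in degree $|S|+|J|=n$.

\medskip
We have shown that $G$ has $H_{FD}(m)$ for all $m\neq n$. To see the failure in degree $n$, put
\begin{equation*}
x_j=\frac{w_j-\min_lw_l}{\max_lw_l-\min_lw_l},\qquad S=\{j\mid0<x_j<1\},\qquad J=\{j\mid x_j=1\}.
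\end{equation*}
Then $|S|=d-2\geq1$ and \eqref{box} holds. So the infinite dimensional irreducible representation $\bigotimes_{j\in S}\pi_+$ of $G$ has $\Hr^n\neq0$.
\end{proof}

\section{An irreducible representation with infinite dimensional cohomology}
In this section we prove Theorem \ref{infinite}. The cocycles are again those of \eqref{cv}, but now $\sigma$ is infinite dimensional.

\subsection{A computation for the Heisenberg group}
Let $\mf{h}$ be the Heisenberg Lie algebra with basis $X$, $Y$, $Z$ and $[X,Y]=Z$. Let $\theta_X$, $\theta_Y$, $\theta_Z$ be the dual basis. Let $D$ multiply $X$, $Y$, $Z$ by $1$, $1$, $2$, and put $\mf{s}=\mf{h}\oplus\R T$ as in Section \ref{formula}. Let $\sigma$ be the Schr\"odinger representation on $L^2(\R,dr)$, given by
\begin{equation*}
\sigma(X)=\partial_r,\qquad\sigma(Y)=ir,\qquad\sigma(Z)=i.
\end{equation*}
The induced representation $\pi$ acts on $L^2(\R^2,dt\,dr)$ by
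\begin{equation*}
\pi(T)=\partial_t,\qquad\pi(X)=e^t\partial_r,\qquad\pi(Y)=ie^tr,\qquad\pi(Z)=ie^{2t}.
\end{equation*}
It is irreducible, since the representations $\sigma\circ e^{tD}$ are irreducible and have distinct central characters. Its smooth vectors are smooth functions. They include all products $\varphi(t)\psi(r)$ with $\varphi\in\mc{S}$ and $\psi\in C_c^\infty(\R)$.

\begin{prop}\label{heis}
The space $\Hr^2(\mf{s};\pi\otimes\C_{-2})$ is infinite dimensional.
\end{prop}

\begin{proof}
The operator $L=L_0-2$ is $-1$ on $\theta_X$ and $\theta_Y$, and it is $1$ on $\theta_X\wedge\theta_Z$ and $\theta_Y\wedge\theta_Z$. For $f\in C_c^\infty(0,\infty)$ put
\begin{equation*}
v(f)=f\theta_X-(\sigma(Y)f)\theta_Z.
\end{equation*}
The second term is the correction used by Rumin \cite{Ru}. Since $d_{\mf{h}}\theta_Z=-\theta_X\wedge\theta_Y$, the form $d_\sigma v(f)$ has no $\theta_X\wedge\theta_Y$-component. Thus $e^{tL}d_\sigma v(f)=e^td_\sigma v(f)$. By \eqref{cv}, $c_{v(f)}$ is a cocycle in $C^2(\mf{s};\pi\otimes\C_{-2})$.

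For $h\in C_c^\infty(0,\infty)$ define a linear form on $2$-cochains by
\begin{equation*}
\ell_h(a+\theta\wedge b)=-\iint e^t\left(b_X(t,r)h(r)+b_Y(t,r)\frac{h'(r)}{ir}\right)dr\,dt,
\end{equation*}
where $b_X$ and $b_Y$ are the coefficients of $\theta_X$ and $\theta_Y$ in $b$. For a smooth vector $g$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{cs}
\int e^t\lVert g(t,\cdot)\rVert_{L^2(dr)}dt\leq\lVert g\rVert+\lVert\pi(Z)g\rVert.
\end{equation}
So $\ell_h$ is continuous.

Let $a+\theta\wedge b$ be a $1$-cochain. By \eqref{diff}, the coefficients of $\theta\wedge\theta_X$ and $\theta\wedge\theta_Y$ in its differential are
\begin{equation*}
(\partial_t+1)a_X-e^t\partial_rb\qquad\text{and}\qquad(\partial_t+1)a_Y-ie^trb.
\end{equation*}
The terms containing $b$ contribute $e^{2t}\partial_r(bh)$ to the integrand, up to sign, and this has integral zero in $r$. The terms containing $a$ contribute the integral over $\R$ of the derivative of
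\begin{equation*}
t\mapsto e^t\int\left(a_Xh+a_Y\frac{h'}{ir}\right)dr.
\end{equation*}
This function and its derivative are integrable by \eqref{cs}, so that integral is zero as well. Hence $\ell_h$ vanishes on coboundaries and is defined on the reduced cohomology.

Finally,
\begin{equation*}
\ell_h(c_{v(f)})=-\int\chi'dt\int fh\,dr=\int fh\,dr.
\end{equation*}
So the linear map $f\mapsto[c_{v(f)}]$ is injective on $C_c^\infty(0,\infty)$.
\end{proof}

\begin{rem}
The group with Lie algebra $\mf{s}$ acts simply transitively on the complex hyperbolic plane, and the twist $\C_{-2}$ corresponds to square integrable forms on it. Infinite multiplicities of this kind appear in the work of Rosenberg and Vergne \cite{RV} on harmonic induction. What we need in addition is to remove the twist and to find a lattice.
\end{rem}

\subsection{Application to a polycyclic group}
\begin{proof}[Proof of Theorem \ref{infinite}]
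Let $\mc{O}=\Z[\sqrt2]$ and $u=3+2\sqrt2$. Let $\Heis(R)$ be the group of upper unitriangular $3\times3$ matrices over a ring $R$. The two real embeddings of $\mc{O}$ make $\Gamma_0=\Heis(\mc{O})\times\mc{O}$ a cocompact lattice in
\begin{equation*}
N=(\Heis(\R)\times\R)\times(\Heis(\R)\times\R).
\end{equation*}
Let $\R$ act diagonally on $N$, with exponents $1,1,2,-2$ on the first factor and $-1,-1,-2,2$ on the second. The Galois conjugate of $u$ is $u^{-1}$, so the element $\log u\in\R$ preserves $\Gamma_0$. Hence $\Gamma=\Gamma_0\rtimes(\log u)\Z$ is a polycyclic cocompact lattice in $G=N\rtimes\R$.

Regard $\sigma$ as a representation of $N$ through the first copy of $\Heis(\R)$. Then $\Ind_N^G\sigma$ is the irreducible representation $\pi$ above, pulled back to $G$. Let $\theta_W$ be the dual basis vector of the copy of $\R$ in the first factor of $N$. We have $d_{\mf{g}}\theta_W=2\theta\wedge\theta_W$. Thus
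\begin{equation*}
C^{*-1}(\mf{s};\pi\otimes\C_{-2})\wedge\theta_W
\end{equation*}
is a subcomplex of $C^*(\mf{g};\pi)$. The other monomials in the dual basis span a complementary subcomplex, because $N$ is a direct product and $\R$ acts diagonally. By Proposition \ref{heis} and \eqref{vanest}, $\Hr^3(G;\pi)$ is infinite dimensional.

Put $\tau=\Ind_{\Gamma_0}^\Gamma(\sigma|_{\Gamma_0})$. The group $\Heis(\mc{O})$ is dense in $\Heis(\R)$, so $\sigma|_{\Gamma_0}$ is irreducible. On the center of $\Heis(\mc{O})$ its conjugates act by the characters $z\mapsto e^{iu^{2k}z}$ for $k\in\Z$, and these are pairwise distinct. By Mackey's criterion $\tau$ is irreducible. Moreover
\begin{equation*}
\Ind_\Gamma^G\tau=\Ind_N^G\big(\sigma\otimes L^2(N/\Gamma_0)\big)
\end{equation*}
contains $\pi$. By \eqref{shapiro}, $\Hr^3(\Gamma;\tau)$ is infinite dimensional.
\end{proof}

\section{Application: cohomology of measure preserving actions}\label{actions}
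In this section we apply the results to representations of the form $L^2(X)$.

\begin{cor}
\begin{enumerate}
\item For a mixing probability measure preserving action $\Gamma\curvearrowright X$ of an infinite polycyclic group, the inclusion of the constants induces an isomorphism
\begin{equation*}
H^*(\Gamma;\C)\simeq\Hr^*(\Gamma;L^2(X)).
\end{equation*}
\item Let $A$ be the companion matrix of $x^3-x-1$ and $X$ be the unit tangent bundle of a closed connected oriented hyperbolic surface. Then $\Gamma_A$ has a real analytic, volume preserving, weakly mixing action on $X$ for which $\Hr^2(\Gamma_A;L^2(X))$ is infinite dimensional.
\end{enumerate}
\end{cor}

\begin{proof}
Write $L^2(X)=\C\oplus L^2_0(X)$. Assertion (1) is Theorem \ref{mixing} applied to $L_0^2(X)$.

In (2), $A$ has a real eigenvalue $\mu>1$ and two nonreal eigenvalues of modulus $\mu^{-1/2}$. So $A=e^D$ for a real matrix $D$, and $\Gamma_A$ is a cocompact lattice in $G_D$. The numbers $\lambda_j$ are proportional to $2,-1,-1$. The quotient of $G_D$ by the contracting plane of $A$ is $\Aff$. Embed $\Aff$ in $\PSL(2,\R)$ as the upper triangular subgroup. This gives a real analytic volume preserving action of $G_D$ on $X$.

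The horocycle flow is ergodic, so $L^2_0(X)$ is a direct sum of copies of $\pi_+$ and $\pi_-$ as a representation of $\Aff$. There are infinitely many summands, because $L_0^2(X)$ is already an infinite direct sum as a representation of $\PSL(2,\R)$. By Theorem \ref{dimension}, each summand has two dimensional $\Hr^2$ as a representation of $G_D$. The assertion follows from \eqref{restriction} and Lemma \ref{lattice}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BGGS} U. Bader, M. Glasner, Y. Gorfine and R. Sauer, \emph{On the unitary cohomology of semisimple groups}, arXiv:2609.08652.
\bibitem{BRS} U. Bader, C. Rosendal and R. Sauer, \emph{On the cohomology of weakly almost periodic group representations}, J. Topol. Anal. 6 (2014).
\bibitem{Bl} P. Blanc, \emph{Sur la cohomologie continue des groupes localement compacts}, Ann. Sci. \'Ecole Norm. Sup. (4) 12 (1979).
\bibitem{CG} J. Cheeger and M. Gromov, \emph{$L_2$-cohomology and group cohomology}, Topology 25 (1986).
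\bibitem{CT} Y. Cornulier and R. Tessera, \emph{On the vanishing of reduced 1-cohomology for Banach representations}, Ann. Inst. Fourier 70 (2020).
\bibitem{De} P. Delorme, \emph{1-cohomologie des repr\'esentations unitaires des groupes de Lie semi-simples et r\'esolubles. Produits tensoriels continus de repr\'esentations}, Bull. Soc. Math. France 105 (1977).
\bibitem{DX} H. Donnelly and F. Xavier, \emph{On the differential form spectrum of negatively curved Riemannian manifolds}, Amer. J. Math. 106 (1984).
\bibitem{Go} R. Goodman, \emph{Complex Fourier analysis on a nilpotent Lie group}, Trans. Amer. Math. Soc. 160 (1971).
\bibitem{GK} T. Gotfredsen and D. Kyed, \emph{Cohomological induction and uniform measure equivalence}, Fund. Math. 255 (2021).
\bibitem{Gu} A. Guichardet, \emph{Cohomologie des groupes topologiques et des alg\`ebres de Lie}, CEDIC, Paris, 1980.
\bibitem{HS} G. Hochschild and J.-P. Serre, \emph{Cohomology of Lie algebras}, Ann. of Math. (2) 57 (1953).
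\bibitem{Ky} D. Kyed, \emph{Topologizing Lie algebra cohomology}, Differential Geom. Appl. 49 (2016).
\bibitem{MT} H. Maruhashi and M. Tsutaya, \emph{De Rham cohomology of the weak stable foliation of the geodesic flow of a hyperbolic surface}, arXiv:2103.12403.
\bibitem{Ne} E. Nelson, \emph{Analytic vectors}, Ann. of Math. (2) 70 (1959).
\bibitem{Pa} P. Pansu, \emph{Cohomologie $L^p$ et pincement}, Comment. Math. Helv. 83 (2008).
\bibitem{Ra} M. S. Raghunathan, \emph{Discrete subgroups of Lie groups}, Springer, 1972.
\bibitem{RV} J. Rosenberg and M. Vergne, \emph{Harmonically induced representations of solvable Lie groups}, J. Funct. Anal. 62 (1985).
\bibitem{Ru} M. Rumin, \emph{Formes diff\'erentielles sur les vari\'et\'es de contact}, J. Differential Geom. 39 (1994).
\bibitem{Sa} R. Sauer, \emph{Homological invariants and quasi-isometry}, Geom. Funct. Anal. 16 (2006).
\bibitem{Sh} Y. Shalom, \emph{Harmonic analysis, cohomology, and the large-scale geometry of amenable groups}, Acta Math. 192 (2004).
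\bibitem{VZ} D. Vogan and G. Zuckerman, \emph{Unitary representations with nonzero cohomology}, Compositio Math. 53 (1984).
\end{thebibliography}
\end{document}
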